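\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title{A subdivision approach to the cohomology of non-local complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hinz and Kommer that non-local complexes of Kolmogorov-Alexander-Spanier type recover the deRham cohomology of a compact Riemannian manifold. One barycentric subdivision, with centers selected by a partition of unity, deforms the identity into an operator of finite rank without leaving the given scale. The argument works at every scale below the convexity radius and needs no curvature bound.
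\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

This article concerns complexes of antisymmetric functions on those tuples of points of a compact Riemannian manifold $M$ that fit into a closed ball of fixed radius $\varepsilon$.

Bartholdi, Schick, Smale and Smale, \cite{BSSS12}, studied $L^2$-complexes of this type with bounded kernels and identified their cohomology with that of deRham; related complexes appear in \cite{Genton, Pansu17}. Hinz and Kommer, \cite{HK}, admitted unbounded kernels, such as those of fractional Laplacians. They introduced an \emph{elementary complex} of finite sums of tensor products, and a \emph{Hilbert complex} obtained from it by closure. By \cite[Theorem 6.1]{HK} both have the deRham cohomology of $M$ if $\varepsilon$ is less than the convexity radius and, in dimension at least two, also less than $\pi/(2\sqrt{k})$, where $k>0$ is an upper bound for the sectional curvatures.

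Their proof, the only one known to us, sets up local elementary and Hilbert complexes on all intersections of a cover by balls. It then establishes Mayer-Vietoris sequences and Poincar\'e lemmas for them and passes through two bicomplexes. The Poincar\'e lemmas depend on a geometric hypothesis about these intersections. Its verification is imported from \cite[Theorem 11, Propositions 20 and 21]{BSSS12} and involves the Rauch comparison theorem; dimension one is treated separately.

We replace this scheme by one identity, $1-P=\delta h+h\delta$, where $h$ and $P$ are given by an explicit recursion and $P$ has finite rank in each order. It is used twice:
\begin{enumerate}
\item[(a)] With point masses as subdivision centers, $h$ contracts the subcomplex of elementary functions that vanish on a certain finite net. The quotient by this subcomplex is the \v{C}ech complex of a good cover.
\item[(b)] With the centers averaged over open sets, $h$ is bounded, and it contracts the quotient of the Hilbert complex by the elementary complex.
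\end{enumerate}
The point is to choose the centers so that $h$ never leaves the scale $\varepsilon$. This is done in Lemma \ref{L:key}, using nothing but the convexity of balls. No local complexes, non-local bicomplexes or comparison theorems occur, all dimensions are treated at once, and the condition $\varepsilon<\pi/(2\sqrt{k})$ disappears, Theorem \ref{T:main}. Besides basic facts on convex balls we quote only the classical theorem on good covers, which \cite{HK} also uses.

Several ingredients are borrowed. The recursion is dual to the textbook one for barycentric subdivision, \cite[Proposition 2.21]{Hatcher}, and its expanded form resembles the collating formula in \cite[Section 9]{BT82}. Subdivision of continuous cochains appears in \cite{Frigerio}, discretization of Alexander-Spanier cochains in \cite{Pansu17}, and geometric centers of finite sets are used for Vietoris-Rips complexes in \cite{Majhi}. The averaged cone operator is that of \cite{BSSS12, HK}. The two estimates in Lemma \ref{L:bounds} are variants of \cite[Proposition 6.2 (ii) and Lemma 4.2]{HK}; we prove them in full.

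Section \ref{S:prelim} collects facts on convexity, and Section \ref{S:complexes} defines the complexes. The homotopy is built in Section \ref{S:subdivision} and applied in Section \ref{S:deRham}.

\section{Preliminaries}\label{S:prelim}

Let $M$ be a compact smooth Riemannian manifold of dimension $d\geq 1$, without boundary, with distance $\varrho$. We take $M$ connected, since all complexes below split over components. Open and closed balls are written $B(x,r)$ and $\overline{B}(x,r)$, and $B(S,r):=\bigcup_{x\in S}B(x,r)$.

A set is \emph{convex} if any two of its points are joined by exactly one shortest geodesic of $M$, and this geodesic lies in the set. All open balls of radius less than the convexity radius $\mathrm{r}_c(M)$ are convex, and $\mathrm{r}_c(M)\leq \frac12\inj(M)$, see \cite{Dibble}. A finite cover by such balls is a good cover. For a good cover $\mathcal{U}$, Weil's theorem gives
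\begin{equation}\label{E:Weil}
H^\ell\check{C}^\ast(\mathcal{U},\mathbb{R})\cong H^\ell_{dR}\Omega^\ast(M)\cong H^\ell\check{C}^\ast(M,\mathbb{R}),\quad \ell\geq 0,
\end{equation}
where the outer terms are the \v{C}ech cohomologies of $\mathcal{U}$ and of $M$, \cite[Section 5, Theorem 8.9 and Proposition 10.6]{BT82}.

Throughout we fix $0<\varepsilon<\mathrm{r}_c(M)$. Balls of this radius are uniformly convex in the following sense.

\begin{lemma}\label{L:convex}
For any $s>0$ there is some $0<\lambda(s)\leq\varepsilon$ with this property: If $m$ lies on a shortest geodesic from $x$ to $y$, at distance at least $s$ from both, then
\[x,y\in \overline{B}(z,\varepsilon+\lambda(s))\quad\text{implies}\quad m\in B(z,\varepsilon-\lambda(s)).\]
\end{lemma}

\begin{proof}
Otherwise compactness produces $x,y\in\overline{B}(z,\varepsilon)$ and a point $m\neq x,y$ on a shortest geodesic between them with $\varrho(z,m)\geq\varepsilon$. Slightly larger balls around $z$ are convex, so $\varrho(z,m)=\varepsilon$. Prolong the shortest geodesic from $m$ to $z$ by a length $0<t<\mathrm{r}_c(M)-\varepsilon$, up to a point $z'$. Then $\varrho(z',m)=\varepsilon+t$. Since shortest paths have no corners, every other point of $\overline{B}(z,\varepsilon)$ is strictly closer to $z'$. The convex ball $B(z',\varepsilon+t)$ thus contains $x$ and $y$ but not $m$, a contradiction.
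\end{proof}

\section{Non-local complexes}\label{S:complexes}

\subsection{Elementary functions}

Call a subset of $M$ \emph{small} if it lies in a closed ball of radius $\varepsilon$. In inclusions and unions a tuple $\sigma=(x_0,\dots,x_p)$ stands for the set of its entries, and $\sigma^i$ denotes $\sigma$ with $x_i$ deleted. Let
\[N_p:=\{\sigma\in M^{p+1}:\ \sigma\text{ is small}\};\]
this is the set $\hat{N}_p(\varepsilon)$ of \cite{HK}.

Let $\mathcal{C}$ be $\lip(M)$ or $C^\infty(M)$. The space $\mathcal{C}^p$ of \emph{elementary $p$-functions} consists of the antisymmetric functions on $M^{p+1}$ that are finite sums of products $f_0\otimes\dots\otimes f_p$ with $f_i\in\mathcal{C}$. Equivalently, it is spanned by the determinants $\det(f_i(x_l))_{i,l=0}^p$. The coboundary
\[\delta F(\sigma):=\sum_{i=0}^{p+1}(-1)^iF(\sigma^i)\]
maps $\mathcal{C}^p$ to $\mathcal{C}^{p+1}$ and satisfies $\delta\delta=0$. The restrictions $\mathcal{C}^p(N_p):=\mathcal{C}^p|_{N_p}$ form the \emph{elementary complex} $\mathcal{C}^\ast(N_\ast)$.

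\subsection{Kernels and closures}

Let $\mu$ be a measure on $M$ with smooth positive density. In the present situation the conditions imposed on the kernel in \cite[Theorem 6.1 (ii)]{HK} amount to the following.

\begin{assumption}\label{A:j}
The Borel function $j:M^2\to(0,+\infty]$ is locally bounded off the diagonal, $j(x,y)\geq c>0$ for all $(x,y)\in N_1$ with $x\neq y$, and
\[\sup_{x\in M}\int_M(f(x)-f(y))^2j(x,y)\mu(dy)<+\infty,\quad f\in\mathcal{C}.\]
\end{assumption}

The model case is $j(x,y)=\varrho(x,y)^{-d-\alpha}$ with $0<\alpha<2$. Taking for $f$ the coordinates of a smooth, hence bi-Lipschitz, embedding of $M$ into a Euclidean space, we obtain
\begin{equation}\label{E:Lambda}
\Lambda:=\sup_{x\in M}\int_M\varrho(x,y)^2j(x,y)\mu(dy)<+\infty.
\end{equation}
Define measures on $M^{p+1}$ by $J_0:=\mu$ and $dJ_p:=\prod_{l=1}^pj(x_0,x_l)\,d\mu^{p+1}$. In \cite{HK} these measures are symmetrized, and the null set of tuples with a repeated entry is removed. Neither change affects the integrals of symmetric functions over $N_p$, so the graph norm used there is
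\[\|F\|^2:=\int_{N_p}F^2\,dJ_p+\int_{N_{p+1}}(\delta F)^2\,dJ_{p+1},\quad F\in\mathcal{C}^p.\]
It is finite by (\ref{E:Lambda}), because subtracting the first column of a determinant from the others shows $|F|\leq C\prod_{l=1}^p\varrho(x_0,x_l)$. It is a norm on $\mathcal{C}^p(N_p)$, because $N_p$ is the closure of its interior.

If $F_n\to0$ in $L^2(N_p,J_p)$, then along a subsequence $F_n\to 0$ and hence $\delta F_n\to0$ almost everywhere. So $\delta$ is closable, and the domain $\mathcal{D}(\delta_p,N_p)$ of its closure is the completion of $\mathcal{C}^p(N_p)$ under $\|\cdot\|$. Since $\|\delta F\|\leq\|F\|$, these domains form a complex, the \emph{Hilbert complex} $\mathcal{D}(\delta_\ast,N_\ast)$.

\section{Subdivision at a fixed scale}\label{S:subdivision}

\subsection{Weights and centers}

With $\lambda$ as in Lemma \ref{L:convex} put
\[\kappa:=\tfrac13\lambda(\varepsilon/4)\quad\text{and}\quad\eta:=\min\{\kappa,\lambda(\kappa)\}\leq\varepsilon/3.\]
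Choose a finite cover $\{V_\alpha\}_{\alpha\in I}$ of $M$ by nonempty open sets of diameter less than $\eta$, and a smooth partition of unity $\{\varphi_\alpha\}_{\alpha\in I}$ with $\supp\varphi_\alpha\subset V_\alpha$. The letter $a$ always denotes a nonempty subset of $I$. Set
\[U_a:=\bigcup_{\alpha\in a}V_\alpha\quad\text{and}\quad \chi_a(x_0,\dots,x_p):=\sum_{\substack{(\alpha_0,\dots,\alpha_p)\in I^{p+1}\\ \{\alpha_0,\dots,\alpha_p\}=a}}\varphi_{\alpha_0}(x_0)\cdots\varphi_{\alpha_p}(x_p).\]
For each $p$ the weights $\chi_a$ are smooth, symmetric and nonnegative, and $\sum_a\chi_a=1$. Multiplication by $\chi_a$ preserves $\mathcal{C}^p$, and
\begin{equation}\label{E:support}
\chi_a(\sigma)\neq0\quad\text{implies}\quad\sigma\subset U_a\subset B(\sigma,\eta).
\end{equation}

To each $a$ we assign a nonempty open set $W_a$ of \emph{centers}.
\begin{itemize}
\item If $\diam U_a\leq\varepsilon/2$, we call $a$ \emph{narrow} and put $W_a:=U_a$.
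\item Otherwise we call $a$ \emph{wide}. We pick two points of $U_a$ at distance greater than $\varepsilon/2$ and the midpoint $m_a$ of a shortest geodesic between them, and put $W_a:=B(m_a,\kappa)$.
\end{itemize}
A word $\mathbf{a}=(a_1,\dots,a_k)$ is \emph{admissible} if there are small tuples $\sigma_1\supset\dots\supset\sigma_k$ with $\chi_{a_i}(\sigma_i)\neq0$ for all $i$. We write $W_{\mathbf{a}}:=W_{a_1}\cup\dots\cup W_{a_k}$.

\begin{lemma}\label{L:key}
If $\mathbf{a}=(a_1,\dots,a_k)$ is admissible and $\tau\subset U_{a_k}$ is small, then $\tau\cup W_{\mathbf{a}}$ is small.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_k$ be as in the definition, and let $\sigma_1\subset\overline{B}(w,\varepsilon)$. By (\ref{E:support}) all $U_{a_i}$ lie in $B(w,\varepsilon+\eta)$. For wide $a_i$, Lemma \ref{L:convex} gives $\varrho(w,m_{a_i})<\varepsilon-3\kappa$, so that $W_{a_i}\subset B(w,\varepsilon-2\kappa)$.

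Let $S\subset B(w,\varepsilon+\eta)$ be the union of $\tau$ and the sets $W_{a_i}$ with $a_i$ narrow. Then $S$ is small. This is clear if no $a_i$ is narrow. Otherwise fix $x\in\sigma_k$. For narrow $a_i$ we have $\sigma_k\subset U_{a_i}=W_{a_i}\subset\overline{B}(x,\varepsilon/2)$, and therefore also $\tau\subset B(\sigma_k,\eta)\subset B(x,\varepsilon)$.

So $S\subset\overline{B}(z,\varepsilon)$ for some $z$. If $\varrho(w,z)\leq2\kappa$, put $w':=z$. If not, let $w'$ be the point at distance $\kappa$ from $w$ on a shortest geodesic to $z$. Any $u\in S$ satisfies $w,z\in\overline{B}(u,\varepsilon+\eta)$, so Lemma \ref{L:convex} gives $\varrho(u,w')<\varepsilon$. In both cases $\overline{B}(w',\varepsilon)$ contains $S$, and it contains $B(w,\varepsilon-2\kappa)$ because $\varrho(w,w')\leq2\kappa$.
\end{proof}

\subsection{The homotopy}

For each $a$ let $\nu_a$ be a Borel probability measure with $\nu_a(W_a)=1$. The cone operator
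\[\iota_aF(\sigma):=\int F(t,\sigma)\,\nu_a(dt)\]
maps $\mathcal{C}^p$ to $\mathcal{C}^{p-1}$, $p\geq 1$. By the definition of $\delta$,
\begin{equation}\label{E:cone}
\iota_a\delta F=F-\delta\iota_aF\quad\text{if }p\geq1,\qquad \iota_a\delta F=F-\int F\,d\nu_a\quad\text{if }p=0.
\end{equation}
We define $h:\mathcal{C}^p\to\mathcal{C}^{p-1}$ and $P:\mathcal{C}^p\to\mathcal{C}^p$ recursively. For $p=0$ let $hF:=0$ and $PF:=\sum_a\chi_a\int F\,d\nu_a$. For $p\geq1$ let
\begin{equation}\label{E:recursion}
hF:=\sum_a\chi_a\,(1-\delta h)\iota_aF\quad\text{and}\quad PF:=\sum_a\chi_a\,\delta P\iota_aF.
\end{equation}

\begin{example}
For $p=1$ the value $PF(x_0,x_1)$ is an average of $F(t_0,t)+F(t,t_1)$, where $t_i$ is close to $x_i$ and $t$ is a center for the pair $(x_0,x_1)$. In other words, $F$ is evaluated on the subdivided edge.
\end{example}

\begin{proposition}\label{P:homotopy}
For all $p\geq0$ we have $1-P=\delta h+h\delta$ on $\mathcal{C}^p$.
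\end{proposition}

\begin{proof}
For $p=0$ this follows from (\ref{E:cone}) and $\sum_a\chi_a=1$. For $p\geq1$ the same two facts give
\[h\delta F=\sum_a\chi_a(1-\delta h)(F-\delta\iota_aF)=F-\delta hF-\sum_a\chi_a\,\delta(1-h\delta)\iota_aF.\]
By induction $\delta(1-h\delta)=\delta(P+\delta h)=\delta P$ on $\mathcal{C}^{p-1}$, so the last sum is $PF$.
\end{proof}

For a word $\mathbf{a}$ of length $|\mathbf{a}|=k$ consider the compositions
\[L_{\mathbf{a}}:=\chi_{a_1}\delta\chi_{a_2}\cdots\delta\chi_{a_k}\quad\text{and}\quad\iota_{\mathbf{a}}:=\iota_{a_k}\cdots\iota_{a_1}.\]
Thus $\iota_{\mathbf{a}}F(\tau)$ is the average of $F(t_1,\dots,t_k,\tau)$ with respect to $\nu_{a_1}\otimes\dots\otimes\nu_{a_k}$; for $F\in\mathcal{C}^{k-1}$ it is a number. Unwinding (\ref{E:recursion}) we find, for $F\in\mathcal{C}^p$,
\begin{equation}\label{E:expanded}
hF=\sum_{k=1}^p(-1)^{k-1}\sum_{|\mathbf{a}|=k}L_{\mathbf{a}}\iota_{\mathbf{a}}F\quad\text{and}\quad PF=\sum_{|\mathbf{a}|=p+1}(\iota_{\mathbf{a}}F)\,L_{\mathbf{a}}\mathbf{1},
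\end{equation}
where $\mathbf{1}\in\mathcal{C}^0$ is the constant function. In particular, $P$ has finite rank on $\mathcal{C}^p$. For any $G$ the value $L_{\mathbf{a}}G(\sigma)$ is a sum of terms
\begin{equation}\label{E:terms}
\pm\chi_{a_1}(\sigma_1)\cdots\chi_{a_k}(\sigma_k)\,G(\sigma_k),\quad\sigma=\sigma_1\supset\dots\supset\sigma_k.
\end{equation}
Hence only admissible words contribute to (\ref{E:expanded}) at small tuples.

\begin{corollary}\label{C:scale}
Let $Z\subset M$ be a Borel set with $\nu_a(Z)=1$ for all $a$. If $F\in\mathcal{C}^p$ vanishes on $N_p\cap Z^{p+1}$, then $PF$ vanishes on $N_p$ and, for $p\geq 1$, $hF$ vanishes on $N_{p-1}\cap Z^p$.
\end{corollary}

\begin{proof}
Let $\sigma$ be small and consider a term (\ref{E:terms}) with nonzero coefficient. Then $\mathbf{a}$ is admissible and $\sigma_k\subset U_{a_k}$ is small. By Lemma \ref{L:key} the tuple $(t_1,\dots,t_k,\sigma_k)$ is small for all $t_i\in W_{a_i}$. Consequently $\iota_{\mathbf{a}}F=0$ if $k=p+1$, and $\iota_{\mathbf{a}}F(\sigma_k)=0$ if $k\leq p$ and $\sigma\subset Z$. Now use (\ref{E:expanded}).
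\end{proof}

The case $Z=M$ shows that $h$ and $P$ are well defined on $\mathcal{C}^\ast(N_\ast)$.

\subsection{Boundedness}

In this subsection Assumption \ref{A:j} holds and $\nu_a:=\mu|_{W_a}/\mu(W_a)$. Constants $C$ do not depend on $F$. For $W\subset M$ consider the closed sets
\[N_p^W:=\{\sigma\in M^{p+1}:\ \sigma\cup W\text{ is small}\}\subset N_p,\]
and define $\|F\|_W$ like $\|F\|$, with $N_\ast^W$ in place of $N_\ast$. Then $\|F\|_W\leq\|F\|=\|F\|_\emptyset$.

\begin{lemma}\label{L:bounds}
Let $F\in\mathcal{C}^p$.
\begin{enumerate}
\item[(i)] If $p\geq1$ and $W_a\subset W$, then $\|\iota_aF\|_W\leq C\|F\|_W$.
\item[(ii)] If $\tau\cup W$ is small for every small $\tau\subset U_a$, then $\|\chi_aF\|\leq C\|F\|_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\sigma=(x_0,\dots,x_{p-1})\in N_{p-1}^W$ and $t\in W_a\setminus\{x_0\}$ we have $(\sigma,t)\in N_p^W$ and $j(x_0,t)\geq c$. By antisymmetry and Jensen's inequality,
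\[\int_{N_{p-1}^W}(\iota_aF)^2\,dJ_{p-1}\leq\frac{1}{c\,\mu(W_a)}\int_{N_p^W}F^2\,dJ_p.\]
Apply this to $\delta F$ as well and use $\delta\iota_aF=F-\iota_a\delta F$.

(ii) By (\ref{E:support}) the weight $\chi_a$ vanishes on $N_p\setminus N_p^W$, so $\int_{N_p}(\chi_aF)^2\,dJ_p\leq\|F\|_W^2$. It remains to estimate $\delta(\chi_aF)$ at $\sigma=(x_0,\dots,x_{p+1})\in N_{p+1}$.

Suppose first that $x_0\in U_a$, and write
\[\delta(\chi_aF)(\sigma)=\chi_a(\sigma^0)\,\delta F(\sigma)+\sum_{i=1}^{p+1}(-1)^i\big(\chi_a(\sigma^i)-\chi_a(\sigma^0)\big)F(\sigma^i).\]
The first term vanishes unless $\sigma\subset U_a$, and the $i$-th summand vanishes unless $\sigma^i\subset U_a$. Since $\chi_a$ is symmetric and Lipschitz, it follows that
\[|\delta(\chi_aF)(\sigma)|\leq\big|\mathbf{1}_{N_{p+1}^W}\delta F\big|(\sigma)+C\sum_{i=1}^{p+1}\varrho(x_0,x_i)\,\big|\mathbf{1}_{N_p^W}F\big|(\sigma^i).\]
Integrating out $x_i$ by means of (\ref{E:Lambda}), we see that the right hand side has $L^2(J_{p+1})$-norm at most $C\|F\|_W$.

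If $x_0\notin U_a$, then $\delta(\chi_aF)(\sigma)=(\chi_aF)(\sigma^0)$. This vanishes unless $\sigma^0$ belongs to $N_p^W$ and lies in the compact set $Q:=\bigcup_{\alpha\in a}\supp\varphi_\alpha\subset U_a$. The kernel $j$ is bounded on $(M\setminus U_a)\times Q$, and $J_p\geq c^p\mu^{p+1}$ on $N_p$. Such tuples therefore contribute at most $C\int_{N_p^W}F^2\,d\mu^{p+1}\leq Cc^{-p}\|F\|_W^2$ to the squared norm.
\end{proof}

\begin{corollary}\label{C:bounded}
For $p\geq1$ and $F\in\mathcal{C}^p$ we have $\|hF\|\leq C\|F\|$.
\end{corollary}

\begin{proof}
By (\ref{E:expanded}) it suffices to bound $L_{\mathbf{a}}\iota_{\mathbf{a}}F$ for admissible $\mathbf{a}$ of length $k\leq p$. We have
\[\|L_{\mathbf{a}}\iota_{\mathbf{a}}F\|\leq C\|\chi_{a_k}\iota_{\mathbf{a}}F\|\leq C\|\iota_{\mathbf{a}}F\|_{W_{\mathbf{a}}}\leq C\|F\|_{W_{\mathbf{a}}}\leq C\|F\|.\]
The first step uses $\|\delta G\|\leq\|G\|$ and Lemma \ref{L:bounds} (ii) with $W=\emptyset$. The second is Lemma \ref{L:bounds} (ii) with $W=W_{\mathbf{a}}$, whose hypothesis is Lemma \ref{L:key}. The third is Lemma \ref{L:bounds} (i), applied $k$ times.
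\end{proof}

\section{Comparison with deRham cohomology}\label{S:deRham}

The following statement contains \cite[Theorem 6.1]{HK}.

\begin{theorem}\label{T:main}
Let $M$ be a compact smooth Riemannian manifold of dimension $d\geq1$, let $0<\varepsilon<\mathrm{r}_c(M)$, and let $\mathcal{C}$ be $\lip(M)$ or $C^\infty(M)$.
\begin{enumerate}
\item[(i)] For every $\ell\geq0$ we have
\[H^\ell\mathcal{C}^\ast(N_\ast)\cong H^\ell\check{C}^\ast(M,\mathbb{R})\cong H^\ell_{dR}\Omega^\ast(M).\]
These spaces have finite dimension and vanish for $\ell>d$.
\item[(ii)] If $\mu$ has a smooth positive density and $j$ satisfies Assumption \ref{A:j}, then for every $\ell\geq0$ the inclusion induces an isomorphism $H^\ell\mathcal{C}^\ast(N_\ast)\cong H^\ell\mathcal{D}(\delta_\ast,N_\ast)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\nu_a$ be the point mass at some $y_a\in W_a$, and let $Y$ be the finite set of all $y_a$. Singletons $a=\{\alpha\}$ are narrow, so $Y$ meets every $V_\alpha$. As $Y$ is finite and $M$ is compact, we can choose $\varepsilon<r<\mathrm{r}_c(M)$ such that every subset of $Y$ contained in a ball of radius $r$ is small. Then $\mathcal{U}:=\{B(y,r)\}_{y\in Y}$ is a good cover, and $(y_0,\dots,y_p)\in Y^{p+1}$ is small if and only if $\bigcap_iB(y_i,r)\neq\emptyset$. So $\check{C}^p(\mathcal{U},\mathbb{R})$ is the space of antisymmetric functions on $N_p\cap Y^{p+1}$, and restriction is a cochain map
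\[R:\mathcal{C}^\ast(N_\ast)\to\check{C}^\ast(\mathcal{U},\mathbb{R}).\]
It is surjective, because every function on $Y$ extends to an element of $\mathcal{C}$.

By Corollary \ref{C:scale} with $Z=Y$, the subcomplex $\ker R$ is annihilated by $P$ and preserved by $h$. Proposition \ref{P:homotopy} then gives $1=\delta h+h\delta$ on $\ker R$, so $\ker R$ has zero cohomology. Hence $R$ induces isomorphisms in cohomology, and (\ref{E:Weil}) yields the claimed isomorphisms. The dimensions are finite because $Y$ is finite, and there are no nonzero differential forms of degree greater than $d$.

(ii) Let $\nu_a:=\mu|_{W_a}/\mu(W_a)$. By Corollary \ref{C:bounded} the operator $h$ extends continuously to $\mathcal{D}(\delta_\ast,N_\ast)$, and so does $P=1-\delta h-h\delta$. The space $P(\mathcal{C}^p(N_p))$ has finite dimension and is therefore closed, so the extension of $P$ still takes its values in $\mathcal{C}^\ast(N_\ast)$. Since $h$ preserves $\mathcal{C}^\ast(N_\ast)$, we have $1=\delta h+h\delta$ on the quotient complex $\mathcal{D}(\delta_\ast,N_\ast)/\mathcal{C}^\ast(N_\ast)$. This quotient thus has zero cohomology, and the inclusion induces isomorphisms.
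\end{proof}

\begin{remark}
The proof of (ii) gives representatives explicitly. If $F\in\mathcal{D}(\delta_p,N_p)$ and $\delta F=0$, then $F=PF+\delta hF$. Here $PF$ is a smooth elementary cocycle from a fixed finite dimensional space, and $hF$ depends boundedly on $F$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSSS12}
L. Bartholdi, T. Schick, N. Smale, S. Smale, \emph{Hodge theory on metric spaces}, Found. Comput. Math. {\bf 12} (2012), 1--48.

\bibitem{BT82}
R. Bott, L.W. Tu, \emph{Differential Forms in Algebraic Topology}, Grad. Texts in Math. 82, Springer, 1982.

\bibitem{Dibble}
J. Dibble, \emph{The convexity radius of a Riemannian manifold}, arXiv:1412.0341.

\bibitem{Frigerio}
R. Frigerio, \emph{(Bounded) continuous cohomology and Gromov proportionality principle}, arXiv:0903.4412.

\bibitem{Genton}
L. Genton, \emph{Scaled Alexander-Spanier Cohomology and $L^{qp}$ Cohomology for Metric Spaces}, PhD thesis no. 6330, EPFL, Lausanne, 2014.

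\bibitem{Hatcher}
A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, Cambridge, 2002.

\bibitem{HK}
M. Hinz, J. Kommer, \emph{A tensor product approach to non-local differential complexes}, Math. Ann., published online 2023; arXiv:2211.00343. Statement numbers refer to the arXiv text.

\bibitem{Majhi}
S. Majhi, \emph{Demystifying Latschev's theorem: manifold reconstruction from noisy data}, arXiv:2305.17288.

\bibitem{Pansu17}
P. Pansu, \emph{Cup-products in $L^{q,p}$-cohomology: discretization and quasi-isometry invariance}, arXiv:1702.04984.

\end{thebibliography}
\end{document}
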